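\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\dR}{\mathbb{R}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\wt}{\widehat{\theta}}
\newcommand{\oS}{\overline{S}}
\newcommand{\oa}{\overline{\alpha}}
\newcommand{\cvl}{\xrightarrow[n\to\infty]{\mathcal{L}}}
\newcommand{\as}{\qquad\text{a.s.}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\title[A random walk proof for the stochastic Newton algorithm]{A random walk proof of the efficiency of the stochastic Newton algorithm for logistic regression}
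\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bercu, Godichon and Portier showed that a truncated stochastic Newton algorithm yields a strongly consistent and asymptotically efficient estimator in logistic regression. We give a short proof of all their convergence theorems. Multiplied by the cumulated Hessian matrix, the estimation error equals a random walk with independent and identically distributed steps, up to a remainder which is controlled path by path. The rate of convergence and the asymptotic normality are then inherited from the random walk. The argument also gives slightly more: two moments of the covariates suffice for the asymptotic normality, instead of four, and the squared error is almost surely $O(\log\log n/n)$.
\end{abstract}

\maketitle

\section{Introduction}\label{secintro}

In logistic regression, a binary response $Y$ is linked to a random vector $X$ of $\dR^d$ by
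\begin{equation}\label{model}
\dP(Y=1\,|\,\Phi)=\pi(\theta^T\Phi),\qquad \Phi=(1,X^T)^T,\qquad \pi(x)=\frac{1}{1+\exp(-x)}.
\end{equation}
One observes a stream $(\Phi_n,Y_n)$ of independent copies of $(\Phi,Y)$ and wishes to update an estimate $\wt_n$ of $\theta\in\dR^{d+1}$ after each observation. Bercu, Godichon and Portier \cite{BGP} proposed a stochastic gradient recursion whose step is the inverse of a matrix $S_n$, obtained by adding up truncated Hessian matrices of the past losses. They proved that $\wt_n$ converges almost surely to $\theta$ and that $\sqrt n(\wt_n-\theta)$ is asymptotically normal, the limiting covariance being the inverse of the Fisher information.

Their proof of asymptotic normality is the last link of a chain. After consistency, they obtain a rate for $\wt_n$, deduce a rate for $S_n/n$, and use both rates to reduce the error to a martingale. The increments of this martingale depend on the whole past of the algorithm, so that its quadratic variation and Lindeberg's condition have to be examined.

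Our purpose is to replace this chain by one identity. For the recursive least squares estimator in the linear model $Y_n=\theta^T\Phi_n+\varepsilon_n$, the vector $S_n(\wt_n-\theta)$ is equal to its initial value plus $\Phi_1\varepsilon_1+\cdots+\Phi_n\varepsilon_n$. Accordingly, in the logistic model we write
\begin{equation}\label{key}
S_n(\wt_n-\theta)=M_n+R_n\qquad\text{where}\qquad M_n=\sum_{k=1}^n\Phi_k\bigl(Y_k-\pi(\theta^T\Phi_k)\bigr).
\end{equation}
The sequence $(M_n)$ is an ordinary random walk, in which the algorithm plays no role. Once consistency is known, the mean value theorem and a deterministic lemma of a few lines show that $R_n$ is negligible. The asymptotic normality thus comes from the central limit theorem for independent variables. It requires no preliminary rate, no quadratic variation and no martingale central limit theorem. For consistency itself we keep the Robbins--Siegmund argument of \cite{BGP}, with shorter estimates of $S_n$.

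Multiplying the error by the inverse of the gain is a classical device in recursive estimation, see Ljung and S\"oderstr\"om \cite{LS}, and see Fabian \cite{Fabian} for early results on efficient recursive estimators. The closest general statement that we know is Lemma 3.1 of Sharia \cite{Sharia}, where the gain is compensated by a conditional drift and two remainders are assumed to be negligible. The point here is that $S_n$ compensates the linear part of the gradient observation by observation, so that no conditional centering is needed. Among later works on stochastic Newton algorithms, Boyer and Godichon-Baggioni \cite{BG} extend the chain of \cite{BGP} to general convex losses. Leluc and Portier \cite{LP} already dispense with a rate for the gain matrix, in a much wider setting than ours. They use an auxiliary linear algorithm, the martingale central limit theorem and a moment of order larger than $2$. Variants without truncation are studied in \cite{BFG} for bounded covariates and in \cite{LCKC} after a warm start.

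Sections \ref{secframe} and \ref{secalgo} recall the model and the algorithm, and Section \ref{secmain} states the theorems. The almost sure results are proved in Section \ref{secas} and the asymptotic normality in Section \ref{secan}.

\section{Framework}\label{secframe}

We write $\|\cdot\|$ for the Euclidean norm and the associated operator norm. The risk is the nonnegative function
\[
G(h)=\dE\bigl[\log(1+\exp(h^T\Phi))-Yh^T\Phi\bigr],\qquad h\in\dR^{d+1},
\]
and our standing hypothesis is the following.
\begin{itemize}
\item[\textbf{(A1)}] $m=\dE[\|\Phi\|^2]$ is finite and $\dE[\Phi\Phi^T]$ is positive definite.
\end{itemize}
As $\pi'=\pi(1-\pi)$ and $\pi''=\pi'(1-2\pi)$, we have
\begin{equation}\label{lip}
0<\pi'(x)\leq 1/4\qquad\text{and}\qquad|\pi'(x)-\pi'(y)|\leq\min(1,|x-y|).
\end{equation}
By dominated convergence, $G$ is of class $C^2$, with
\[
\nabla G(h)=\dE\bigl[(\pi(h^T\Phi)-Y)\Phi\bigr],\qquad \nabla^2G(h)=\dE\bigl[\pi'(h^T\Phi)\Phi\Phi^T\bigr].
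\]
For every $h$, the matrix $\nabla^2G(h)$ is positive definite, of norm at most $m/4$. In particular, the second assumption of \cite{BGP}, namely that
\[
H=\nabla^2G(\theta)
\]
is positive definite, follows from \textbf{(A1)}. Given $\Phi$, the response $Y$ has mean $\pi(\theta^T\Phi)$ and variance $\pi'(\theta^T\Phi)$. Hence $\nabla G(\theta)=0$, so that $\theta$ is the unique minimizer of $G$, and the steps of $(M_n)$ are centered with covariance matrix $H$.

Besides the strong law of large numbers, we use only the following classical facts. If $(T_n)$ is a random walk in a Euclidean space, whose steps are centered and square integrable with covariance matrix $\Gamma$, then
\begin{equation}\label{classical}
\dE\Bigl[\max_{k\leq n}\|T_k\|^2\Bigr]\leq 4n\tr\Gamma,\qquad \frac{T_n}{\sqrt n}\cvl\cN(0,\Gamma),
\end{equation}
by Doob's inequality and the central limit theorem \cite{Durrett}, and
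\begin{equation}\label{lil}
\|T_n\|^2=O(n\log\log n)\as
\end{equation}
by the law of the iterated logarithm \cite{HW}. Next, let $(V_n)$, $(A_n)$, $(B_n)$ be nonnegative integrable sequences adapted to a filtration $(\cF_n)$, such that
\[
\dE[V_{n+1}|\cF_n]\leq V_n+A_n-B_n\qquad\text{and}\qquad\sum_n A_n<\infty\as
\]
The Robbins--Siegmund theorem \cite{RS} asserts that, almost surely, $(V_n)$ has a finite limit and $\sum_n B_n<\infty$.

\section{Stochastic Newton algorithm}\label{secalgo}

Fix $c_\alpha>0$ and $0<\beta<1/2$. Let $S_0=I_{d+1}$ and let $\wt_0$ be any bounded vector, independent of the data. For $n\geq1$, the algorithm of \cite{BGP} reads
\begin{align}
\wt_n&=\wt_{n-1}+S_{n-1}^{-1}\Phi_n\bigl(Y_n-\pi(\wt_{n-1}^T\Phi_n)\bigr),\label{deftheta}\\
S_n&=S_{n-1}+\alpha_n\Phi_n\Phi_n^T,\qquad \alpha_n=\max\bigl\{\pi'(\wt_{n-1}^T\Phi_n),\,c_\alpha n^{-\beta}\bigr\}.\label{defS}
\end{align}
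In practice, \eqref{defS} is implemented as a rank one update of $S_n^{-1}$. We set
\[
e_n=\wt_n-\theta,\qquad \oS_n=S_n/n,\qquad \oa=\max(1/4,c_\alpha).
\]
Thus $\alpha_n\leq\oa$ and
\begin{equation}\label{step}
\|e_n-e_{n-1}\|\leq\|S_{n-1}^{-1}\|\,\|\Phi_n\|.
\end{equation}

\section{Main results}\label{secmain}

Each theorem below contains the theorem with the same number in \cite{BGP}. We begin with strong consistency.

\begin{thm}\label{T-ASCVG}
Under \textbf{(A1)},
\[
\lim_{n\to\infty}\wt_n=\theta\qquad\text{and}\qquad\lim_{n\to\infty}\oS_n=H\as
\]
\end{thm}

\noindent
The next two statements quantify these convergences.

\begin{thm}\label{T-RATE}
Under \textbf{(A1)},
\[
\|\wt_n-\theta\|^2=O\Bigl(\frac{\log\log n}{n}\Bigr)\as
\]
\end{thm}

\begin{thm}\label{T-RATEH}
Under \textbf{(A1)}, if $\dE[\|\Phi\|^4]$ is finite, then
\[
\|\oS_n-H\|^2=O(n^{-2\beta})\qquad\text{and}\qquad\|\oS_n^{-1}-H^{-1}\|^2=O(n^{-2\beta})\as
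\]
\end{thm}

\noindent
The last statement is the asymptotic efficiency of the algorithm.

\begin{thm}\label{T-AN}
Under \textbf{(A1)},
\[
\sqrt n\,(\wt_n-\theta)\cvl\cN(0,H^{-1}).
\]
\end{thm}

\begin{rem}
In \cite{BGP}, Theorem \ref{T-AN} is proved with a moment of order $4$. The rate obtained there in Theorem \ref{T-RATE} is $o((\log n)^{1+\gamma}/n)$ for every $\gamma>0$, and $O(\log n/n)$ with a moment of order larger than $2$.
\end{rem}

\section{Proofs of the almost sure convergence results}\label{secas}

\subsection{Two deterministic lemmas}

The first lemma is a summation by parts.

\begin{lem}\label{L-SUM}
Let $0<s<1$ and $x_n\geq0$. If $\sum_{k\leq n}x_k=O(n)$, then $\sum_{k\leq n}k^{-s}x_k=O(n^{1-s})$. The same is true with $o$ in place of $O$.
\end{lem}

\begin{proof}
With $t_n=x_1+\cdots+x_n$, and since $k^{-s}-(k+1)^{-s}\leq k^{-s-1}$,
\[
\sum_{k=1}^nk^{-s}x_k\leq n^{1-s}\,\frac{t_n}{n}+\sum_{k=1}^{n-1}k^{-s}\,\frac{t_k}{k}.\qedhere
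\]
\end{proof}

The second lemma will dispose of the remainder in \eqref{key}. For a sequence of vectors $(u_n)$, put
\[
u_n^*=\max_{1\leq k\leq n}k^{-1/4}\|u_k\|.
\]

\begin{lem}\label{L-ABS}
Let $(M_n)$ and $(R_n)$ be any two sequences of vectors such that, for $n\geq2$,
\begin{equation}\label{hyp}
\|R_n-R_{n-1}\|\leq\frac{\eta_n}{n}\bigl(\sqrt n+\|M_{n-1}\|+\|R_{n-1}\|\bigr),
\end{equation}
where $\eta_n\geq0$ and $\sum_{k\leq n}\eta_k=o(n)$. Then $\|R_n\|=o(\sqrt n+n^{1/4}M_n^*)$.
\end{lem}

\begin{proof}
The sequence $W_n=n^{1/4}+M_n^*+R_n^*$ is increasing. Summing \eqref{hyp} and using Lemma \ref{L-SUM}, we get
\begin{equation}\label{absorb}
\|R_n\|\leq\|R_1\|+W_n\sum_{k=2}^nk^{-3/4}\eta_k=o(n^{1/4}W_n).
\end{equation}
Choose $N$ such that $k^{-1/4}\|R_k\|\leq W_k/2$ for $k>N$. Then $R_n^*\leq R_N^*+W_n/2$ for all $n$, that is, $W_n\leq2(n^{1/4}+M_n^*+R_N^*)$. Inserting this bound in \eqref{absorb} gives the result.
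\end{proof}

\subsection{Proof of Theorem \ref{T-ASCVG}}

For $k\leq n$ we have $c_\alpha n^{-\beta}\leq\alpha_k\leq\oa$, whence
\[
c_\alpha n^{-\beta}\sum_{k=1}^n\Phi_k\Phi_k^T\leq S_n\leq I_{d+1}+\oa\sum_{k=1}^n\Phi_k\Phi_k^T.
\]
By the strong law, $\|S_n^{-1}\|=O(n^{\beta-1})$ and $\|S_n\|=O(n)$ almost surely. As $\beta<1/2$,
\begin{equation}\label{sums}
\sum_n\|S_n^{-1}\|^2<\infty\qquad\text{and}\qquad\sum_n\|S_n\|^{-1}=\infty\as
\end{equation}
Let $\cF_n$ be generated by $\wt_0$ and the first $n$ observations. Given $\cF_n$, the increment $\wt_{n+1}-\wt_n$ has mean $-S_n^{-1}\nabla G(\wt_n)$. Taylor's inequality $G(h+u)\leq G(h)+u^T\nabla G(h)+m\|u\|^2/8$ and \eqref{step} therefore give
\[
\dE\bigl[G(\wt_{n+1})|\cF_n\bigr]\leq G(\wt_n)+\frac{m^2}{8}\|S_n^{-1}\|^2-\|S_n\|^{-1}\|\nabla G(\wt_n)\|^2,
\]
all terms being integrable because $S_n\geq I_{d+1}$. By \eqref{sums} and the Robbins--Siegmund theorem, almost surely, $G(\wt_n)$ converges and $\nabla G(\wt_n)\to0$ along a subsequence.

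For $r>0$, let $c_r=\min_{\|u\|=r}G(\theta+u)-G(\theta)$, which is positive. If $\|h-\theta\|\geq r$, convexity yields
\[
\frac{c_r}{r}\|h-\theta\|\leq G(h)-G(\theta)\leq\|\nabla G(h)\|\,\|h-\theta\|,
\]
so that $\|\nabla G(h)\|\geq c_r/r$ and $G(h)\geq G(\theta)+c_r$. By the first bound, $\wt_n\to\theta$ along the subsequence, and the limit of $G(\wt_n)$ must be $G(\theta)$. By the second one, the whole sequence $(\wt_n)$ tends to $\theta$.

We turn to $S_n$. Define
\[
\delta_n=\|\Phi_n\|^2\Bigl(c_\alpha n^{-\beta}+\min\bigl(1,\|e_{n-1}\|\,\|\Phi_n\|\bigr)\Bigr).
\]
By \eqref{lip} and the definition of $\alpha_n$,
\begin{equation}\label{weights}
|\alpha_n-\pi'(x)|\,\|\Phi_n\|^2\leq\delta_n\qquad\text{for all $x$ between $\theta^T\Phi_n$ and $\wt_{n-1}^T\Phi_n$,}
\end{equation}
endpoints included. Since $e_n\to0$, the strong law shows that for every rational $\varepsilon>0$,
\[
\limsup_{n\to\infty}\frac1n\sum_{k=1}^n\delta_k\leq\dE\Bigl[\|\Phi\|^2\bigl(\varepsilon+\min(1,\varepsilon\|\Phi\|)\bigr)\Bigr]\as
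\]
Letting $\varepsilon\to0$, we obtain by dominated convergence
\begin{equation}\label{cesaro}
\sum_{k=1}^n\delta_k=o(n)\as
\end{equation}
Finally, \eqref{weights} at $x=\theta^T\Phi_k$ gives
\begin{equation}\label{hessian}
\|S_n-nH\|\leq1+\sum_{k=1}^n\delta_k+\Bigl\|\sum_{k=1}^n\bigl(\pi'(\theta^T\Phi_k)\Phi_k\Phi_k^T-H\bigr)\Bigr\|,
\end{equation}
which is almost surely $o(n)$ by \eqref{cesaro} and the strong law.\qed

\subsection{Comparison with the random walk}

From now on, $M_n$ and $R_n$ are defined by \eqref{key}.

\begin{lem}\label{L-KEY}
Under \textbf{(A1)}, $\|R_n\|=o(\sqrt n+n^{1/4}M_n^*)$ almost surely.
\end{lem}

\begin{proof}
By \eqref{deftheta} and the mean value theorem, there is $x_n$ between $\theta^T\Phi_n$ and $\wt_{n-1}^T\Phi_n$ such that
\[
S_{n-1}(e_n-e_{n-1})=M_n-M_{n-1}-\pi'(x_n)\Phi_n\Phi_n^Te_{n-1}.
\]
Adding $(S_n-S_{n-1})e_n=\alpha_n\Phi_n\Phi_n^Te_n$ to this equality, we find
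\begin{equation}\label{identity}
R_n-R_{n-1}=\bigl(\alpha_n-\pi'(x_n)\bigr)\Phi_n\Phi_n^Te_{n-1}+\alpha_n\Phi_n\Phi_n^T(e_n-e_{n-1}).
\end{equation}
By Theorem \ref{T-ASCVG}, $K=\sup_{n\geq1}n\|S_{n-1}^{-1}\|$ is almost surely finite. From \eqref{key} and \eqref{step},
\[
\|e_{n-1}\|\leq\frac Kn\bigl(\|M_{n-1}\|+\|R_{n-1}\|\bigr)\qquad\text{and}\qquad\|e_n-e_{n-1}\|\leq\frac Kn\|\Phi_n\|.
\]
Hence \eqref{weights} and \eqref{identity} show that \eqref{hyp} holds with
\[
\eta_n=K\delta_n+K\oa\,\|\Phi_n\|^2\,\frac{\|\Phi_n\|}{\sqrt n}.
\]
Almost surely, $n^{-1}\sum_{k\leq n}\|\Phi_k\|^2$ converges to $m$, which also forces $\|\Phi_n\|/\sqrt n\to0$. Together with \eqref{cesaro}, these two facts give $\sum_{k\leq n}\eta_k=o(n)$. Lemma \ref{L-ABS} thus applies to almost every path.
\end{proof}

\subsection{Proof of Theorem \ref{T-RATE}}

Let $(\ell_n)$ be a nondecreasing sequence such that $\ell_n\geq1$ and $\|M_n\|^2=O(n\ell_n)$ almost surely. Then $n^{1/4}M_n^*=O(\sqrt{n\ell_n})$, so that $\|R_n\|^2=o(n\ell_n)$ by Lemma \ref{L-KEY}. As $\|S_n^{-1}\|=O(1/n)$, we get from \eqref{key} that $\|e_n\|^2=O(\ell_n/n)$ almost surely. By \eqref{lil}, we may take $\ell_n=\log\log(n+15)$.\qed

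\subsection{Proof of Theorem \ref{T-RATEH}}

By Theorem \ref{T-RATE}, $\|e_{n-1}\|=O(n^{-\beta})$ almost surely. Since $\|\Phi_n\|\geq1$, it follows that $\delta_n=O(n^{-\beta}\|\Phi_n\|^3)$. The strong law and Lemma \ref{L-SUM} then give $\sum_{k\leq n}\delta_k=O(n^{1-\beta})$. The last sum in \eqref{hessian} is a centered random walk with square integrable steps, so it is also $O(n^{1-\beta})$ by \eqref{lil}. Therefore $\|\oS_n-H\|=O(n^{-\beta})$ almost surely. The same bound holds for
\[
\oS_n^{-1}-H^{-1}=\oS_n^{-1}(H-\oS_n)H^{-1}
\]
because $(\oS_n^{-1})$ is almost surely bounded.\qed

\section{Proof of the asymptotic normality result}\label{secan}

This proof relies on Theorem \ref{T-ASCVG} and Lemma \ref{L-KEY}, but not on Theorems \ref{T-RATE} and \ref{T-RATEH} or on \eqref{lil}. Cutting $\{1,\dots,n\}$ into dyadic blocks and applying Doob's inequality \eqref{classical} to each of them, we obtain the following bound, of H\'ajek--R\'enyi type \cite{HR}:
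\[
\dE\bigl[(M_n^*)^2\bigr]\leq\sum_{j=0}^{\lfloor\log_2n\rfloor}2^{-j/2}\,\dE\Bigl[\max_{k\leq2^{j+1}}\|M_k\|^2\Bigr]\leq8\tr H\sum_{j=0}^{\lfloor\log_2n\rfloor}2^{j/2}\leq28\sqrt n\,\tr H.
\]
So $1+n^{-1/4}M_n^*$ is bounded in probability. By Lemma \ref{L-KEY}, $\|R_n\|/\sqrt n$ is the product of this sequence and of one which tends to zero almost surely. Hence $R_n/\sqrt n\to0$ in probability. Now \eqref{key} can be written
\[
\sqrt n\,(\wt_n-\theta)=\oS_n^{-1}\Bigl(\frac{M_n}{\sqrt n}+\frac{R_n}{\sqrt n}\Bigr).
\]
Here $\oS_n^{-1}\to H^{-1}$ almost surely, and $M_n/\sqrt n$ converges in law to $\cN(0,H)$ by \eqref{classical}. By Slutsky's lemma, the left-hand side converges in law to $\cN(0,H^{-1}HH^{-1})=\cN(0,H^{-1})$. This proves Theorem \ref{T-AN}.\qed

\end{document}
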